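\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Typ}{\mathrm{Typ}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\begin{document}

\title[Limsup can be removed by a change of metric]{Limsup can always be removed from the definitions of topological entropy by a change of metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The definitions of topological entropy via spanning or separation numbers take a limit superior over time at each resolution~$\eps$. Just and Xin showed that this need not be a limit, and Weiss asked whether it always becomes one after passing to a suitable equivalent metric. We prove that it does. Every continuous self-map of a compact metric space admits an equivalent metric for which, at every~$\eps>0$, the exponential growth rates of the spanning, separation, and covering numbers exist and are equal. We also show that in general no H\"older equivalent metric will do, even for a homeomorphism of finite entropy.
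\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology, motivation, and main result}

Throughout, a \emph{system} $(X,F)$ consists of a nonempty compact metric space $(X,d)$ and a continuous map $F:X\to X$. Two metrics are \emph{equivalent} if they induce the same topology. For a metric $D$ equivalent to $d$ and an integer $T\ge 1$, put $D_T(x,y)=\max_{0\le t<T}D(F^tx,F^ty)$. There are three standard ways to count orbit segments at a resolution $\eps>0$.

\begin{itemize}
\item $span(X,\eps,D_T)$ is the least number of open $D_T$-balls of radius $\eps$ that cover~$X$.
\item $sep(X,\eps,D_T)$ is the largest number of points whose mutual $D_T$-distances are all at least $\eps$.
\item $cov(X,\eps,D_T)$ is the least size of a cover of $X$ by sets within which all $D_T$-distances are less than $\eps$.
\end{itemize}

One has $span\le sep\le cov$. By the work of Dinaburg~\cite{Dinaburg} and Bowen~\cite{Bowen}, the topological entropy of Adler, Konheim, and McAndrew~\cite{AKM} equals
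\begin{equation}\label{eqn:h}
h(X,F)=\lim_{\eps\to0^+}\limsup_{T\to\infty}\frac{\ln N(X,\eps,D_T)}{T},
\end{equation}
where $N$ is any of the three counts. For $N=cov$ the limit superior is a limit, by subadditivity. Just and Xin~\cite{JX,JX2} constructed the first systems in which the limits
\begin{equation}\label{eqn:limits}
\lim_{T\to\infty}\frac{\ln span(X,\eps,D_T)}{T},\qquad
\lim_{T\to\infty}\frac{\ln sep(X,\eps,D_T)}{T}
\end{equation}
fail to exist. Their metrics are tailored to this purpose, which leaves open whether the dynamics alone can force such a failure. The following problem of B.~Weiss is recorded as Question~4 in~\cite{JX}.

\begin{question}[Weiss]\label{q:Weiss}
Does every system admit an equivalent metric $D$ for which one or both of the limits~\eqref{eqn:limits} exist for all $\eps>0$?
\end{question}

Two cases are easy. If $X$ is totally disconnected, one can use an ultrametric. If some finite open cover has entropy $h(X,F)$, one can use $\min\{d,\delta\}$ for a small $\delta>0$. Neither device is available for, say, a system of infinite entropy on a connected space. There the growth rates must keep changing as $\eps\to0$, and the relation $D(x,y)<\eps$ is never transitive unless it holds for all pairs.

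Our main result answers Question~\ref{q:Weiss} affirmatively for all systems. It also shows that the three counts can be given the same growth rate.

\begin{theorem}\label{thm:main}
For every system $(X,F)$ there is a metric $D\ge d$, equivalent to $d$, such that for every $\eps>0$:

\smallskip\noindent
(i) The following limits exist and have a common value $h(\eps)$:
\[
\lim_{T\to\infty}\frac{\ln span(X,\eps,D_T)}{T}
=\lim_{T\to\infty}\frac{\ln sep(X,\eps,D_T)}{T}
=\lim_{T\to\infty}\frac{\ln cov(X,\eps,D_T)}{T}.
\]

\noindent
(ii) Each of these limits is also the infimum over $T\ge1$.

\smallskip\noindent
(iii) $h(\eps)$ is the entropy of the cover of $X$ by all open $D$-balls of radius $\eps$.
\end{theorem}

The map $F$ need not be injective or surjective, and no assumption is made about dimension, periodic points, or finiteness of the entropy.

\subsection{Related results and open problems}

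Question~\ref{q:Weiss} can also be read with a quantitative notion of equivalence. Then the answer is the opposite. Let $\omega$ be an increasing homeomorphism of $[0,\infty)$. Call $D$ \emph{$\omega$-equivalent} to $d$ if it is equivalent to $d$ and the inequalities $D\le\omega(d)$ and $d\le\omega(D)$ hold for all pairs of points at sufficiently small $d$-distance. If $\omega(t)=1/\ln(1/t)$ near $0$, this class includes all metrics that are bi-Lipschitz or H\"older equivalent to $d$.

\begin{theorem}\label{thm:sharp}
For every $\omega$ there is a system $(X,F)$ with a metric $d$ such that:

\smallskip\noindent
(i) $F$ is a homeomorphism and $h(X,F)\le\ln2$.

\smallskip\noindent
(ii) For every metric $D$ that is $\omega$-equivalent to $d$, each of the two limits~\eqref{eqn:limits} fails to exist for all $\eps$ in some open set that accumulates at $0$.
\end{theorem}

The building blocks of this example are subshifts with a metric on the alphabet, as asked for in Question~2 of~\cite{JX}; see Remark~\ref{rem:subshift}. For spanning numbers, a simpler construction than that of~\cite{JX} was already presented by Just and Xin in the talk~\cite{Talk}. The point of Theorem~\ref{thm:sharp} is that one system defeats a whole class of metrics. Its proof for separation numbers uses the failure of multiplicativity of the Shannon capacity, discovered by Haemers~\cite{Haemers}, in a strong form due to Alon~\cite{Alon}. Independence numbers of words over an alphabet with overlapping letters were studied in~\cite{DRW}.

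The proof of Theorem~\ref{thm:main} is indebted to the local entropy theory of open covers~\cite{BGH,Romagnoli,GW,Shapira}. That theory starts with a cover and finds a measure that realizes its entropy. We need to go in the other direction and adapt the cover to a fixed measure. Our lower bounds follow the pattern of Katok's entropy formula~\cite{Katok}, and we use a covering device of Ostrand~\cite{Ostrand}. The only results from dynamics that we assume are the variational principle for ergodic measures, the ergodic theorem, and the Shannon--McMillan theorem (see~\cite{Downarowicz}).

The metric of Theorem~\ref{thm:main} depends on $F$ and may be much larger than $d$ at small distances. This suggests two problems that we do not address.

\begin{question}
Can one metric satisfy Theorem~\ref{thm:main} for all iterates $F^n$ at once? Can it be chosen so that it has the same metric mean dimension as $d$?
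\end{question}

\subsection{Organization of the remainder of the paper}

Section~\ref{sec:warm} restates the problem in terms of neighborhoods of the diagonal, and Section~\ref{sec:outline} outlines the construction. The details occupy Sections~\ref{sec:covers} and~\ref{sec:S}, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and can be read independently. An appendix lists the notation.

\section{Warm-up: Balanced entourages}\label{sec:warm}

We write $[n]=\{1,\dots,n\}$. Intervals of times are intervals of integers. For a cover $\cU$ of $X$, let $\cU^T$ consist of all sets $\bigcap_{t<T}F^{-t}U_t$ with $U_t\in\cU$, and let $N(\cU)$ be the least size of a subcover. For an open cover, finite or not, subadditivity gives
\[
h(\cU):=\lim_{T\to\infty}\frac{\ln N(\cU^T)}{T}=\inf_{T\ge1}\frac{\ln N(\cU^T)}{T}.
\]
The supremum of these numbers is $h(X,F)$. A cover \emph{refines} another if each of its members is contained in a member of the other.

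An \emph{entourage} is an open symmetric set $S\subset X^2$ that contains the diagonal. A set $C\subset X$ is \emph{$S$-small} if $C\times C\subset S$. Put
\begin{gather*}
S[x]=\{y:(x,y)\in S\},\qquad \cB(S)=\{S[x]:x\in X\},\\
S^{(T)}=\{(x,y):(F^tx,F^ty)\in S\text{ for }0\le t<T\}.
\end{gather*}
Let $N_T(S)$ be the least number of closed $S^{(T)}$-small sets that cover $X$. These numbers are finite and submultiplicative in $T$. Since every finite open cover can be shrunk to a closed cover, we may also use open sets to bound $N_T(S)$ from above. Define
\[
b(S)=h(\cB(S)),\qquad c(S)=\lim_{T\to\infty}\frac{\ln N_T(S)}{T}=\inf_{T\ge1}\frac{\ln N_T(S)}{T}.
\]
Neither quantity increases when $S$ is enlarged.

\begin{definition}\label{def:balanced}
An entourage $S$ is \emph{balanced} if $b(S)=c(S)$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $S$ be an entourage.
\begin{itemize}
\item[(a)] $b(S)\le c(S)$. If $S=\{D<\eps\}$ for an equivalent metric $D$ and $S$ is balanced, then (i)--(iii) of Theorem~\ref{thm:main} hold for this $\eps$.
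\item[(b)] $c(S)$ is the infimum of $h(\cW)$ over all finite open covers $\cW$ by $S$-small sets.
\item[(c)] If $S$ is the union of an increasing sequence of entourages $S_k$, then $b(S_k)\to b(S)$ and $c(S_k)\to c(S)$.
\end{itemize}
\end{lemma}

\pf (a) An $S^{(T)}$-small set that contains $x$ lies in $\bigcap_{t<T}F^{-t}S[F^tx]$, so $b(S)\le c(S)$. If $S=\{D<\eps\}$, this intersection is the open $D_T$-ball of radius $\eps$ about $x$. Hence
\[
e^{Tb(S)}\le N(\cB(S)^T)\le span(X,\eps,D_T)\le sep(X,\eps,D_T)\le cov(X,\eps,D_T)\le N_T(S),
\]
which gives the second assertion.

(b) For any such $\cW$ we have $N_T(S)\le N(\cW^T)$. Conversely, fix $T$ and a cover by $N_T(S)$ closed $S^{(T)}$-small sets $C_i$. For $t<T$ the compact set $F^tC_i$ is $S$-small, so it has an $S$-small open neighborhood. These neighborhoods form a finite open cover $\cW$ with $N(\cW^T)\le N_T(S)$. Thus $h(\cW)\le T^{-1}\ln N_T(S)$.

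(c) Fix $T$ and a smallest subcover of $\cB(S)^T$, with members $\bigcap_{t<T}F^{-t}S[x_{i,t}]$. By compactness, these sets still cover $X$ when $S$ is replaced by $S_k$ with $k$ large. Therefore
\[
b(S)\le\lim_k b(S_k)\le T^{-1}\ln N(\cB(S)^T).
\]
Now let $T\to\infty$. The argument for $c$ is the same, because a closed $S^{(T)}$-small set is $S_k^{(T)}$-small for large $k$. $\Box$

\section{Outline of the construction for Theorem~\ref{thm:main}}\label{sec:outline}

We need a metric all of whose sublevel sets are balanced. We never construct a balanced entourage directly. Instead we construct a dense chain of almost balanced ones and pass to unions.

\begin{itemize}
\item In Section~\ref{sec:covers} we fix an ergodic measure and use it to define a lower bound $m(S)$ for $b(S)$. We find open covers $\cU$ whose entropy has approximately a prescribed value and is almost entirely accounted for by this measure.
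\item In Section~\ref{sec:S} we consider entourages $E\subset R$ with $c(R)<m(E)$, and insert an almost balanced $S$ between them. Roughly, two points are $S$-close if they are $E$-close or share a long $\cU$-itinerary. The second alternative keeps $c(S)$ down to about $h(\cU)$. An orbit can switch between the alternatives only rarely, and this keeps $m(S)$ up to about $h(\cU)$. The insertion can then be repeated on both sides of $S$.
\item In Section~\ref{sec:main} we repeat it along the dyadic rationals, as in the proof of Urysohn's lemma. By Lemma~\ref{lem:basic}(c), \emph{every} strict sublevel set of the resulting function is balanced. A weighted sum of such functions is the metric~$D$.
\end{itemize}

\section{Choosing suitable covers}\label{sec:covers}

In this section and the next, $\mu$ is a fixed ergodic $F$-invariant Borel probability measure.

\subsection{Thin covers}\label{subsec:thin}

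\begin{definition}\label{def:thin}
Let $a\ge0$. A finite Borel cover $\cV$ is \emph{$a$-thin} if there are Borel sets $G_T$ with $\mu(G_T)\to1$ such that for all large $T$,
\[
\mu(G_T\cap V)\le e^{-aT}\qquad\text{for all }V\in\cV^T.
\]
For an entourage $S$, let $m(S)$ be the supremum of those $a$ for which $\cB(S)$ refines some $a$-thin cover.
\end{definition}

If $\cB(S)$ refines an $a$-thin cover, then $N(\cB(S)^T)\ge\mu(G_T)e^{aT}$ for large $T$. Hence
\begin{equation}\label{eqn:mbc}
m(S)\le b(S)\le c(S).
\end{equation}
Like $b$ and $c$, the quantity $m$ does not increase when $S$ is enlarged.

Let $\cQ$ be a finite Borel partition, let $H=h_\mu(F,\cQ)$, and let $0<\eta<1$. An atom $A$ of $\cQ^T$ is \emph{typical} if
\[
e^{-(H+\eta)T}\le\mu(A)\le e^{-(H-\eta)T}.
\]
Let $\Typ_T$ be the union of the typical atoms. The Shannon--McMillan theorem says that $\mu(\Typ_T)\to1$.

\begin{lemma}\label{lem:atoms}
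Let $\cU,\cV$ be $a$-thin covers whose members are unions of atoms of $\cQ$. For all large $w$ there is a union $\Omega$ of atoms of $\cQ^w$ with $\mu(\Omega)>1-\eta$ such that each member of $\cU^w\cup\cV^w$ contains at most $2e^{(H-a+\eta)w}$ of these atoms.

In particular $a\le H$, and so $m(S)\le h_\mu(F)$ for every entourage $S$.
\end{lemma}

\pf Let $G$ be the intersection of the sets $G_w$ for the two covers. Let $\Omega$ be the union of the typical atoms $A$ with $\mu(A\cap G)\ge\mu(A)/2$. Then $\mu(\Omega)\ge\mu(\Typ_w)-2\mu(X\setminus G)$, which tends to $1$. Each atom in $\Omega$ meets $G$ in measure at least $\frac12e^{-(H+\eta)w}$, and each member of $\cU^w\cup\cV^w$ meets $G$ in measure at most $e^{-aw}$. This gives the bound.

Since $\Omega\neq\emptyset$, the bound is at least $1$ for all large $w$. Thus $a\le H+\eta$, and $\eta$ was arbitrary. $\Box$

\subsection{Choosing $\cU$}

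\begin{lemma}\label{lem:U}
Let $\cW$ be a finite open cover, and let $h(\cW)<a<a'<h_\mu(F)$. Then there is a finite open cover $\cU$ that refines $\cW$, is $a$-thin, and satisfies $h(\cU)<a'$.
\end{lemma}

\pf Choose a finite Borel partition $\cQ$ with $H=h_\mu(F,\cQ)>a'$ such that the members of $\cW$ are unions of atoms. Put $q=|\cQ|$ and $\beta=(a+a')/2$. Choose $0<\eta<1/2$ with
\begin{equation}\label{eqn:eta}
3\eta+2\eta\ln q<\beta-a=a'-\beta,
\end{equation}
and $C\ge1$ with $N(\cW^T)\le Ce^{aT}$ for all $T$. Finally, choose $L$ so large that
\[
\mu(\Typ_L)>1-\eta,\qquad N(\cW^L)\le e^{\beta L},\qquad \ln\bigl(2C(L+1)\bigr)\le\eta L.
\]

\smallskip\noindent
\emph{Grouping the atoms.} Fix a smallest subcover of $\cW^L$, and assign each typical atom of $\cQ^L$ to a member of this subcover that contains it. Split the atoms assigned to each member into groups of size $s=\lceil e^{(H-\beta)L}\rceil$ and at most one smaller group. Note that $s\le2e^{(H-\beta)L}$. The total number $p$ of groups satisfies
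\[
p\le e^{(H+\eta)L}/s+e^{\beta L}\le2e^{(\beta+\eta)L}.
\]
For $i\in[p]$ let $P_i$ be the union of the $i$-th group. There are $W_{i,u}\in\cW$ such that $P_i\subset\bigcap_{u<L}F^{-u}W_{i,u}$.

\smallskip\noindent
\emph{Marking the blocks.} We use the usual proof of Rokhlin's lemma. As $\mu$ is ergodic with positive entropy, it has no atoms. Take a Borel set $A$ with $0<\mu(A)<\eta/L$. The time $\tau(x)=\min\{t\ge0:F^tx\in A\}$ is finite almost everywhere. The $L$ sets
\[
B_j=\{x:L\le\tau(x)<\infty,\ \tau(x)\equiv j \bmod L\}
\]
have total measure greater than $1-\eta$. So $\mu(B_j\cap\Typ_L)>(1-2\eta)/L$ for some $j$. Choose compact sets $K_i\subset B_j\cap P_i$ whose union $K$ has measure greater than $(1-2\eta)/L$.

If $x\in B_j$ and $0<u<L$, then $\tau(F^ux)=\tau(x)-u$, so $F^ux\notin B_j$. Thus the visits of \emph{every} orbit to $K$ are at least $L$ steps apart. In particular, there are at most $(L+1)^{\lceil T/L\rceil}$ possibilities for the set of visiting times in $[0,T)$.

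Define
\[
U_i=W_{i,0}\setminus(K\setminus K_i),\qquad
\cU=\{W\setminus K:W\in\cW\}\cup\{U_i:i\in[p]\}.
\]
The sets $K_i$ are compact and pairwise disjoint. Hence $\cU$ is an open cover that refines $\cW$, and each of its members meets at most one $K_i$.

\smallskip\noindent
\emph{The entropy of $\cU$.} Consider the points $x$ with a given set of $k$ visiting times in $[0,T)$. If $F^tx\in K_i$, then $F^tx\in U_i$, and $F^{t+u}x\in W_{i,u}\setminus K$ for $0<u<L$. So the index $i$ supplies a $\cU$-itinerary on the block $[t,t+L)$.

The times in $[0,T)$ outside these blocks form at most $k+1$ intervals, of total length at most $T-(k-1)L$. There the orbit avoids $K$, so a $\cW$-itinerary supplies a $\cU$-itinerary. The points under consideration are therefore covered by at most
\[
p^kC^{k+1}e^{a(T-(k-1)L)}\le C(2C)^ke^{(\beta+\eta)(T+L)}
\]
members of $\cU^T$. As $k\le\lceil T/L\rceil$, summing over the sets of visiting times gives $h(\cU)\le\beta+2\eta<a'$.

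\smallskip\noindent
\emph{Thinness.} Let $G_T$ consist of the points of $\Typ_T$ that visit $K$ at least $(1-2\eta)T/L$ times during $[0,T-L]$. By the ergodic theorem, $\mu(G_T)\to1$.

Fix $U\in\cU^T$, and consider the points $x\in G_T\cap U$ with a given set of visiting times. At each such time $t$, the itinerary that defines $U$ determines the index $i$ with $F^tx\in K_i$. This leaves at most $s$ choices for the $\cQ$-itinerary of $x$ on $[t,t+L)$. At most $T/L$ of these blocks lie inside $[0,T)$, and they miss at most $2\eta T$ times. Since $G_T$ meets only typical atoms,
\[
\mu(G_T\cap U)\le(L+1)^{\lceil T/L\rceil}s^{T/L}q^{2\eta T}e^{-(H-\eta)T}
\le(L+1)e^{-(\beta-2\eta-2\eta\ln q)T}.
\]
By~\eqref{eqn:eta}, this is at most $e^{-aT}$ for large $T$. $\Box$

\subsection{Switching between two thin covers}\label{subsec:switch}

Given finite Borel covers $\cU,\cV$ and positive integers $\ell,L,M$, let $\cZ(\ell,L,M)$ be the finite Borel cover that consists of all sets
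\[
V\cup F^{-\ell}(U_1\cup\dots\cup U_M),\qquad V\in\cV,\quad U_1,\dots,U_M\in\cU^L.
\]

\begin{lemma}\label{lem:switch}
Let $\cU,\cV$ be $a''$-thin, let $0\le a<a''$, and let $\ell\ge1$. There is $\gamma>0$ such that $\cZ(\ell,L,M)$ is $a$-thin whenever $\ln(LM+1)<\gamma L$.
\end{lemma}

\pf Let $\cQ$ be the partition generated by $\cU$ and $\cV$, and put $q=|\cQ|$ and $H=h_\mu(F,\cQ)$. Choose $0<\eta<1$ with $4\eta+3\eta\ln q<a''-a$. Take $w>(\ln4)/\eta$ and $\Omega$ as in Lemma~\ref{lem:atoms}, and put $s=2e^{(H-a''+\eta)w}\ge1$. Choose $\gamma\le\eta$ so small that $\ln(LM+1)<\gamma L$ implies $\ell+3w<\eta L$.

Let $G_T$ consist of the points $x\in\Typ_T$ such that $F^tx\notin\Omega$ for at most $\eta T$ times $t<T$. Then $\mu(G_T)\to1$. Fix a set
\[
Z=\bigcap_{t<T}F^{-t}\Bigl(V_t\cup F^{-\ell}\bigcup_{j\in[M]}U_{t,j}\Bigr)\in\cZ(\ell,L,M)^T.
\]
To each $x\in G_T\cap Z$ we attach a record with three entries.

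\begin{itemize}
\item[(R1)] A list of pairs $(t_i,j_i)$. Here $t_1$ is the first time $t<T$ with $F^tx\notin V_t$, and $t_{i+1}$ is the first such time with $t\ge t_i+\ell+L$. The list ends when there is no such time. The index $j_i$ is chosen so that $F^{t_i+\ell}x\in U_{t_i,j_i}$.
\item[(R2)] A residue $r$ modulo $w$ such that $F^tx\notin\Omega$ for at most $\eta T/w$ times $t<T$ with $t\equiv r$. The intervals $[t,t+w)\subset[0,T)$ with $t\equiv r$ will be called \emph{blocks}.
\item[(R3)] The set of \emph{good} blocks, that is, blocks $[t,t+w)$ with $F^tx\in\Omega$.
\end{itemize}

An interval of length $L$ contains at most one $t_i$. So there are at most
\[
(LM+1)^{\lceil T/L\rceil}\,w\,2^{T/w}
\]
records. Fix one of them. Call a block \emph{clean} if it lies in one of the intervals $[t_i+\ell,t_i+\ell+L)$, or if it misses all the intervals $[t_i,t_i+\ell+L)$. If $[t,t+w)$ is clean, then $Z$ and the record specify a member of $\cU^w$ or of $\cV^w$ that contains $F^tx$. If the block is also good, this leaves at most $s$ choices for the $\cQ$-itinerary of $x$ on it.

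For large $T$, the number of times in $[0,T)$ that lie in no good clean block is at most
\[
\eta T+(\ell+3w)\lceil T/L\rceil+2w\le3\eta T.
\]
So the points with the given record lie in at most $s^{T/w}q^{3\eta T}$ atoms of $\cQ^T$, all of them typical. Summing over the records, we get, uniformly in $Z$,
\[
\frac{\ln\mu(G_T\cap Z)}{T}\le\gamma+\frac{\ln4}{w}+(H-a''+\eta)+3\eta\ln q-(H-\eta)+o(1).
\]
The right side is less than $-a$ for large $T$. $\Box$

\section{Construction of almost balanced entourages}\label{sec:S}

The central step of the proof is the following.

\begin{proposition}\label{prop:insert}
Let $E\subset R$ be entourages, and let $c(R)<a<a'<m(E)$. Then there is an entourage $S$ with $E\subset S\subset R$ and
\[
a\le m(S)\le b(S)\le c(S)<a'.
\]
\end{proposition}

The proof takes up the next three subsections.

\subsection{Construction of $S$}\label{subsec:S}

Fix $a''\in(a,a')$ and an $a''$-thin cover $\cV$ that is refined by $\cB(E)$. By Lemma~\ref{lem:basic}(b) there is a finite open cover by $R$-small sets whose entropy is less than $a''$. Also $a'<m(E)\le h_\mu(F)$ by Lemma~\ref{lem:atoms}. So Lemma~\ref{lem:U} gives an $a''$-thin finite open cover $\cU$ by $R$-small sets with $h(\cU)<a'$. Choose $\ell$ and a subcover $\{A_1,\dots,A_p\}$ of $\cU^\ell$ such that
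\begin{equation}\label{eqn:p}
\ln p<a'\ell.
\end{equation}

The sets $A_n$ overlap, so one point may have exponentially many itineraries. This would make the sets $S[x]$ too large. Following Ostrand~\cite{Ostrand}, we replace the cover by several disjoint families.

Let $k\ge2$ be a large integer, and put $M=p(k^2+k)$. Take a continuous partition of unity $\varphi_1,\dots,\varphi_p$ with $\varphi_n=0$ outside $A_n$. Put $\Phi_0=0$ and $\Phi_n=\varphi_1+\dots+\varphi_n$. For $\theta\in[M]$ and $n\in[p]$ define the open set
\[
A_n^\theta=\Bigl\{x:\Phi_{n-1}(x)<\frac{\theta}{M+1}<\Phi_n(x)\Bigr\}\subset A_n.
\]
These sets have two properties.

\begin{itemize}
\item[(A1)] For each $\theta$, the sets $A_1^\theta,\dots,A_p^\theta$ are pairwise disjoint.
\item[(A2)] Each $x\in X$ lies in $\bigcup_nA_n^\theta$ for all but at most $p-1$ values of $\theta$.
\end{itemize}

For (A2), note that $x$ is missed only if $\theta/(M+1)$ is one of $\Phi_1(x),\dots,\Phi_{p-1}(x)$.

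Call a pair $(x,y)$ \emph{$\theta$-linked} if for each $0\le i<k$ there is $n_i\in[p]$ such that both $F^{i\ell}x$ and $F^{i\ell}y$ lie in $A^\theta_{n_i}$. Let $P$ be the set of pairs $(x,y)$ such that $(F^jx,F^jy)$ is $\theta$-linked for some $0\le j<\ell$ and some $\theta\in[M]$. The set $P$ is open and symmetric. Thus
\[
S=E\cup(R\cap P)
\]
is an entourage with $E\subset S\subset R$.

\subsection{An upper bound on $c(S)$}

Consider the open sets
\[
O=\bigcap_{0\le i<k^2+k}F^{-i\ell}A^\theta_{n_i},\qquad\theta\in[M],\quad n_i\in[p].
\]
They cover $X$ by (A2), because $(p-1)(k^2+k)<M$.

Let $x,y$ lie in one such set $O$, and let $0\le t<k^2\ell$. Since $A^\theta_{n_i}\subset A_{n_i}\in\cU^\ell$, the points $F^tx$ and $F^ty$ lie in a common member of $\cU$. So $(F^tx,F^ty)\in R$. Next, put $i=\lceil t/\ell\rceil\le k^2$. The pair $(F^{i\ell}x,F^{i\ell}y)$ is $\theta$-linked, and $0\le i\ell-t<\ell$. So $(F^tx,F^ty)\in P$.

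Thus each set $O$ is $S^{(k^2\ell)}$-small, and
\[
c(S)\le\frac{\ln M+(k^2+k)\ln p}{k^2\ell}.
\]
By~\eqref{eqn:p}, this is less than $a'$ for large $k$.

\subsection{A lower bound on $m(S)$}

Put $L=(k-1)\ell$. Fix $x\in X$, $0\le j<\ell$, and $\theta\in[M]$. Suppose $(F^jx,F^jy)$ is $\theta$-linked. By (A1), the indices $n_i$ do not depend on $y$. So all such points $y$ follow one $\cU$-itinerary during $[j,j+k\ell)$. This interval contains $[\ell,\ell+L)$. Hence they all lie in $F^{-\ell}U$ for a single $U\in\cU^L$.

There are $\ell M$ pairs $(j,\theta)$, and $E[x]$ lies in a member of $\cV$. It follows that $\cB(S)$ refines $\cZ(\ell,L,\ell M)$. The objects $\cU,\cV,\ell,p$ do not depend on $k$, and $\ln(L\ell M+1)/L\to0$ as $k\to\infty$. By Lemma~\ref{lem:switch}, $m(S)\ge a$ for large $k$.

Together with~\eqref{eqn:mbc}, this proves Proposition~\ref{prop:insert}. $\Box$

\subsection{Interpolation}\label{subsec:interpolate}

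For entourages $E,R$, write $E\prec R$ if there is an entourage $E'$, called a \emph{witness}, such that
\[
\overline E\subset E'\subset R\qquad\text{and}\qquad c(R)<m(E').
\]

\begin{corollary}\label{cor:interpolate}
If $E\prec R$ and $\delta>0$, there is an entourage $S^*$ with $E\prec S^*\prec R$ and $c(S^*)-b(S^*)<\delta$.
\end{corollary}

\pf Give $X^2$ the maximum metric. For an entourage $S$, let $S_{[k]}$ be the set of points at distance greater than $1/k$ from $X^2\setminus S$ (all points, if $S=X^2$). These open symmetric sets increase to $S$, and their closures lie in $S$. They eventually contain any given compact subset of $S$, so they are eventually entourages.

Let $E'$ be a witness for $E\prec R$. Choose $c(R)<a<a'<m(E')$ with $a'-a<\delta$. Apply Proposition~\ref{prop:insert} to $E'\subset R$ to obtain $S$. Let $E''=E'_{[j]}$ with $j$ so large that $\overline E\subset E''$. Then $\overline{E''}\subset E'\subset S$. By Lemma~\ref{lem:basic}(c) we can take $S^*=S_{[k]}$ with $k$ so large that $E''\subset S^*$ and $c(S^*)<a'$.

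Now $E''$ is a witness for $E\prec S^*$, since $c(S^*)<a'<m(E')\le m(E'')$. Also $S$ is a witness for $S^*\prec R$, since $c(R)<a\le m(S)$. Finally, $b(S^*)\ge b(S)\ge a$, so $c(S^*)-b(S^*)<\delta$. $\Box$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Choosing functions with balanced sublevel sets}

\begin{proposition}\label{prop:f}
For every entourage $R$ there is a continuous symmetric function $f:X^2\to[0,1]$ such that:
\begin{itemize}
\item[(f1)] $f=0$ on some entourage, and $f=1$ outside $R$.
\item[(f2)] For every $t\in(0,1]$, the entourage $\{f<t\}$ is balanced.
\end{itemize}
\end{proposition}

\pf Take a finite open cover $\cW$ by $R$-small sets. We distinguish two cases.

\medskip\noindent
Case 1: $h(\cW)=h(X,F)$.

Choose $\delta>0$ such that the open $d$-balls of radius $\delta$ refine $\cW$. Then $\{d<\delta\}\subset R$. Put $f=\max\{0,\min\{1,2d/\delta-1\}\}$. For $t\in(0,1]$ and $S=\{f<t\}$, the cover $\cB(S)$ refines $\cW$. So $b(S)\ge h(X,F)\ge c(S)$ by Lemma~\ref{lem:basic}(b), and $S$ is balanced.

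\medskip\noindent
Case 2: $h(\cW)<h(X,F)$.

By the variational principle there is an ergodic measure $\mu$ with $h_\mu(F)>h(\cW)$. We apply Sections~\ref{sec:covers} and~\ref{sec:S} with this measure. Lemma~\ref{lem:U} gives a finite open cover $\cU$ that refines $\cW$ and is $a$-thin for some $a>h(\cW)\ge c(R)$. Choose $\delta>0$ such that the open $d$-balls of radius $\delta$ refine $\cU$. Put $S_0=\{d<\delta/2\}$ and $S_1=R$. Then $\{d<\delta\}$ is a witness for $S_0\prec S_1$.

We now define $S_q$ for all dyadic rationals $q\in(0,1)$, by recursion on the denominator. If $q$ has denominator $2^n$ in lowest terms, Corollary~\ref{cor:interpolate} gives $S_q$ with
\[
S_{q-2^{-n}}\prec S_q\prec S_{q+2^{-n}},\qquad c(S_q)-b(S_q)<1/n.
\]
In particular, $\overline{S_q}\subset S_{q'}$ whenever $q<q'$. As in Urysohn's lemma, the function
\[
f(x,y)=\inf\bigl(\{q:(x,y)\in S_q\}\cup\{1\}\bigr)
\]
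is continuous. It is symmetric and satisfies (f1).

Let $t\in(0,1]$, and let $q_k$ be positive dyadic rationals that increase strictly to $t$. Then $\{f<t\}=\bigcup_kS_{q_k}$. The denominators of the $q_k$ tend to infinity, so $c(S_{q_k})-b(S_{q_k})\to0$. By Lemma~\ref{lem:basic}(c), $\{f<t\}$ is balanced. $\Box$

\subsection{Construction of $D$}\label{subsec:D}

By rescaling, we may assume $d\le1$. Put $r_n=(2/3)^n$ for $n\ge0$, so that $\sum_{j\ge n}r_j/3=r_n$. We choose entourages $R_n$ and functions $f_n$ recursively. Given $f_j$ for $j<n$, put
\[
g_n=\sum_{j<n}\frac{r_j}{3}f_j.
\]
Choose an entourage $R_n$ such that all $(y,z)\in R_n$ satisfy:

\begin{itemize}
\item[(D1)] $d(y,z)<r_{n+1}$.
\item[(D2)] $f_j(y,z)=0$ for all $j<n$.
\item[(D3)] $|g_n(x,y)-g_n(x,z)|<r_n/3$ for all $x\in X$.
\end{itemize}

This is possible by (f1) and the uniform continuity of $g_n$. Let $f_n$ be the function that Proposition~\ref{prop:f} provides for $R_n$, and define
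\[
D=\sum_{n\ge0}\frac{r_n}{3}f_n.
\]
The function $D$ is continuous and symmetric, is at most $1$, and vanishes on the diagonal. By (f1) and (D2), at every point of $X^2$,
\begin{equation}\label{eqn:levels}
f_j>0\quad\Longrightarrow\quad f_n=1\text{ for all }n>j.
\end{equation}
So $D\le r_{n+1}$ where $f_n=0$, and $D\ge r_n$ where $f_n=1$. Where $0<f_n<1$, we have $D=r_{n+1}+r_nf_n/3$. Consequently,
\begin{equation}\label{eqn:sublevel}
\{D<\eps\}=\Bigl\{f_n<\frac{3(\eps-r_{n+1})}{r_n}\Bigr\}\subset R_n\qquad\text{for }r_{n+1}<\eps\le r_n.
\end{equation}
In particular, $D<r_n$ implies $d<r_{n+1}$ by (D1). As this holds for all $n$, we have $d\le D$.

We check the triangle inequality $D(x,z)\le D(x,y)+D(y,z)$. By symmetry we may assume $D(y,z)\le D(x,y)$. The inequality is clear if $D(y,z)$ is $0$ or $1$. Otherwise choose $n$ with $r_{n+1}\le D(y,z)<r_n$. Then $(y,z)\in R_n$, and (D3) gives
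\[
D(x,z)\le g_n(x,z)+r_n\le g_n(x,y)+\tfrac43r_n.
\]
If $g_n(x,y)=0$, the right side equals $2r_{n+1}$, which is at most $D(x,y)+D(y,z)$. If $g_n(x,y)>0$, then $D(x,y)=g_n(x,y)+r_n$ by~\eqref{eqn:levels}. The right side then equals $D(x,y)+r_n/3$, which is again at most $D(x,y)+D(y,z)$.

So $D$ is a metric. It is continuous on $X^2$ and dominates $d$, so it is equivalent to~$d$. For $0<\eps\le1$ the entourage $\{D<\eps\}$ is balanced by~\eqref{eqn:sublevel} and (f2). For $\eps>1$ it equals $X^2$, which is balanced too. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:basic}(a).~$\Box$

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{A combinatorial statement}\label{subsec:words}

For $n\ge2$ let $A_n=\{0,1,\dots,n\}\cup\{\mathsf a,\mathsf b,\sharp\}$. A reflexive symmetric relation $\sim$ on $A_n$ is \emph{admissible} if:
\begin{itemize}
\item $i\sim i+1$ for $0\le i<n$, but $0\not\sim n$.
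\item Each of $\mathsf a,\mathsf b,\sharp$ is related only to itself.
\end{itemize}
An index $i\in[n-1]$ is \emph{critical} if $0\sim i$ and $0\not\sim i+1$. The number $k$ of critical indices is always at least $1$.

Two words of equal length are \emph{close} if their letters are related at every place. For a subshift $Y\subset A_n^{\mathbb Z}$, let $sep_T(\sim)$ be the largest size of a set of words of length $T$ in $Y$ no two of which are close. Let $span_T(\sim)$ be the least size of a set of such words that contains a word close to each word of length $T$ in $Y$. We write $h(Y)$ for the entropy of the shift on $Y$.

\begin{proposition}\label{prop:words}
Let $sp$ stand for either $sep$ or $span$. For all $n\ge2$ and $h_0<\ln2$ there is a subshift $Y\subset A_n^{\mathbb Z}$ in which all letters occur, such that $h(Y)<\ln2$ and for \emph{every} admissible relation $\sim$,
\[
h_0<\liminf_{T\to\infty}\frac{\ln sp_T(\sim)}{T}<\limsup_{T\to\infty}\frac{\ln sp_T(\sim)}{T}.
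\]
\end{proposition}

The two constructions share a framework. Put $G_1=2$, $G_{j+1}=G_j^4$, and $N_j=G_j^2$. The subshift $Y$ will be the closure of the set of shifts of certain \emph{basic sequences}, so its words are exactly the subwords of basic sequences. A basic sequence consists of letters $\sharp$ and at most three runs of \emph{blocks}. Each block has length $L=L_0+r$. It consists of a head in $\{0,\dots,n\}^{L_0}$ followed by an arbitrary tail in $\{\mathsf a,\mathsf b\}^r$. There will be two kinds of blocks, each with fewer than $2^{L_0}$ heads, and each run uses one kind. The number $L_0$ will not depend on $r$. We choose $r$ with $(r/L)\ln2>h_0$.

The \emph{layout} of an occurrence of a word records the positions of the letters $\sharp$, and the positions and kinds of the blocks that the occurrence meets. For words of length $T$, the number of layouts is bounded by a polynomial in $T$. Each layout involves at most $T/L+O(1)$ blocks. Hence $h(Y)<\ln2$.

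Close words have the letters $\mathsf a$ and $\mathsf b$ at the same places. Since runs will be arbitrarily long, $sp_T(\sim)\ge2^{r\lfloor T/L\rfloor}$. This gives the first inequality in the display. It remains to define the basic sequences and to prove the second one.

\subsection{The separation numbers}

For a graph $\Gamma$, let $\Gamma^s$ be its $s$-th strong power: two distinct $s$-tuples of vertices are adjacent if they are equal or adjacent in every coordinate. The Shannon capacity of $\Gamma$ is $\sup_s\alpha(\Gamma^s)^{1/s}$, where $\alpha$ is the independence number.

Alon~\cite{Alon} proved that for large $\Theta$ there is a graph $\Gamma_1$, with complement $\Gamma_2$, such that both have capacity at most $\Theta$, while their disjoint union has capacity at least $\Theta^{(1+o(1))\log\Theta/(8\log\log\Theta)}$. The capacity of a graph is at most its number of vertices. So we can fix $\Theta$ and complementary graphs $\Gamma_1,\Gamma_2$ on a set $[v]$ with
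\begin{equation}\label{eqn:Alon}
\Theta<\sqrt v,\qquad \alpha(\Gamma_1^s)\le\Theta^s,\quad\alpha(\Gamma_2^s)\le\Theta^s\quad\text{for all }s.
\end{equation}

For $\Gamma\in\{\Gamma_1,\Gamma_2\}$, $i\in[n-1]$, and $u\in[v]$, define a word $e^i_\Gamma(u)$ that consists of two halves, each indexed by $[v]$. At place $w$, the first half has the letter $0$ if $w=u$, the letter $i$ if $w$ is adjacent to $u$ in $\Gamma$, and the letter $i+1$ otherwise. The second half has $0$ at place $u$ and $i$ elsewhere. For $u\ne u'$, the words $e^i_\Gamma(u)$ and $e^i_\Gamma(u')$ are:
\begin{itemize}
\item not close, if $0\not\sim i$;
\item close exactly when $u,u'$ are adjacent in $\Gamma$, if $i$ is critical;
\item close, if $0\sim i$ and $0\sim i+1$.
\end{itemize}
Let $l$ be the number of indices $i\in[n-1]$ of the first type.

A \emph{$\Gamma$-block} is a block with a head $e^1_\Gamma(u_1)\cdots e^{n-1}_\Gamma(u_{n-1})$. Thus $L_0=2v(n-1)$, and there are $v^{n-1}<2^{L_0}$ heads. The basic sequences of index $j$ are all sequences
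\[
\cdots\sharp\sharp\ \ (N_j\ \Gamma_1\text{-blocks})\ \ \sharp^{G_j}\ \ (N_j\ \Gamma_2\text{-blocks})\ \ \sharp\sharp\cdots.
\]

First let $T=2LN_j+G_j$, and consider the words that consist of both runs and the gap between them. Choose the tails, and the vertices at indices of the first type, freely. Fix the vertices at indices of the third type. At each critical index choose the vertex freely in the $s$-th $\Gamma_1$-block, and repeat it in the $s$-th $\Gamma_2$-block, for each $s\le N_j$. Distinct vertices are nonadjacent in one of the two graphs, so no two of these words are close. There are $v^{kN_j}(v^l2^r)^{2N_j}$ of them. Since $G_j=o(N_j)$,
\[
\limsup_{T\to\infty}\frac{\ln sep_T(\sim)}{T}\ge\frac{k\ln\sqrt v+l\ln v+r\ln2}{L}.
\]

Now let $T=G_j$. As $N_{j-1}=\sqrt T$, only $e^{o(T)}$ words of length $T$ occur in basic sequences of index less than $j$. In any other basic sequence, a word of length $T$ meets at most one run. Fix its layout, and complete its partial blocks to obtain $s\le T/L+2$ blocks of one kind $\Gamma$. Words that are not close have completions that are not close. Once the tails and the vertices at indices of the first type are fixed, a family of pairwise nonclose completions gives an independent set of the same size in $\Gamma^{ks}$. So each layout contributes at most $(\Theta^kv^l2^r)^s$ words to a separated family, and
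\[
\liminf_{T\to\infty}\frac{\ln sep_T(\sim)}{T}\le\frac{k\ln\Theta+l\ln v+r\ln2}{L}.
\]
By~\eqref{eqn:Alon} and $k\ge1$, this proves Proposition~\ref{prop:words} for $sp=sep$.

\subsection{The spanning numbers}

A \emph{wide} block has a head $x_1x_1x_2x_2\cdots x_{n-1}x_{n-1}$ with $x_i\in\{0,i,i+1\}$. It is \emph{narrow} if $x_i\in\{0,i+1\}$ for all $i$. Thus $L_0=2(n-1)$, and there are $3^{n-1}<2^{L_0}$ wide heads. The basic sequences are those of the forms
\begin{gather*}
(\cdots\text{wide blocks})\ \sharp\ (\text{wide blocks}\cdots),\\
(\cdots\text{wide blocks})\ \sharp\ (N_j\text{ narrow blocks})\ \sharp\ (\text{wide blocks}\cdots),\qquad j\ge1.
\end{gather*}
This time, let $l$ be the number of $i\in[n-1]$ with $0\not\sim i$ and $0\not\sim i+1$. Then exactly $k+l$ indices $i\in[n-1]$ satisfy $0\not\sim i+1$.

First let $T=LN_j+2$, and consider the words that consist of $N_j$ narrow blocks between two letters $\sharp$. A word of $Y$ that is close to one of them begins and ends with $\sharp$, so it has the same form. It must then have the same tails, and the same letters $x_i$ at the $k+l$ indices just mentioned. Hence $span_T(\sim)\ge2^{(k+l+r)N_j}$.

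Now let $T=LN_j$. There is a set of $2^{l+r}$ wide blocks that contains a block close to each wide block. To obtain it, take $x_i=i$ if $0\sim i$. Otherwise take $x_i=i+1$ if $0\sim i+1$, and allow both $0$ and $i$ at the remaining $l$ indices. Allow all tails.

A word of length $T$ with at most one $\sharp$ occurs in a basic sequence of the first form. A word with two letters $\sharp$ occurs in one of the second form with at most $N_{j-1}=o(T)$ narrow blocks. In either case, replace each block of the two infinite runs by a close block from the set just described. The result is again a basic sequence. Counting the words obtained in this way gives $span_T(\sim)\le e^{o(T)}2^{(l+r)T/L}$.

So the limit superior exceeds the limit inferior by at least $(k/L)\ln2>0$. This completes the proof of Proposition~\ref{prop:words}. $\Box$

\subsection{Choosing $X$, $F$, and $d$}

Start with $\lambda_1=1$. Given $\lambda_j$ and subshifts $Y_i$ for $i<j$, make the following choices in order.
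\begin{itemize}
\item Put $\eps_j=\omega^{-1}(\lambda_j)$, and choose $n_j\ge2$ with $\omega(\lambda_j/n_j)<\eps_j/2$.
\item Take $Y_j$ from Proposition~\ref{prop:words} with $n=n_j$ and $h_0=\max_{i<j}h(Y_i)$, or $h_0=0$ if $j=1$. Use $sp=sep$ for odd $j$ and $sp=span$ for even $j$.
\item Put $\eta_j=\eps_j/(10|A_{n_j}|^2)$, and choose an integer $\kappa_j\ge n_j$ with $\omega(\lambda_j/\kappa_j)<\eta_j$.
\item Choose $0<\lambda_{j+1}<\lambda_j/2$ with $\omega(\lambda_{j+1})<\eps_j/2$.
\end{itemize}

Define a metric $\delta_j$ on $A_{n_j}$ by $\delta_j(u,u')=\lambda_j|u-u'|/n_j$ for $u,u'\in\{0,\dots,n_j\}$, and $\delta_j=\lambda_j$ for all other pairs of distinct letters. List $\mathbb Z$ as $i_0,i_1,i_2,\ldots=0,1,-1,2,-2,\dots$, and for $x,y\in Y_j$ put
\begin{equation}\label{eqn:d}
d(x,y)=\max_{s\ge0}\ \kappa_j^{-s}\,\delta_j(x_{i_s},y_{i_s}).
\end{equation}
Let $X$ be the disjoint union of the $Y_j$ and one further point $x^*$, and put $Z_j=\{x^*\}\cup\bigcup_{i>j}Y_i$. Set $d(x,y)=d(y,x)=\lambda_j$ for $x\in Y_j$ and $y\in Z_j$. Since $Y_j$ has diameter $\lambda_j$ and $\lambda_j$ decreases to $0$, this makes $X$ a compact metric space.

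Let $F$ fix $x^*$ and act as the shift on each $Y_j$. Then $F$ is a homeomorphism. Every ergodic measure is carried by $x^*$ or by some $Y_j$, so $h(X,F)\le\ln2$. This is part~(i).

For part~(ii), let $D$ be $\omega$-equivalent to $d$. As $D$ has a positive minimum outside any neighborhood of the diagonal, for all large $j$ we have
\begin{equation}\label{eqn:compare}
d\ge\lambda_j\ \Longrightarrow\ D\ge\eps_j,\qquad\qquad d\le\lambda_j\ \Longrightarrow\ D\le\omega(d).
\end{equation}
Fix such a $j$. For each letter $u$ choose $z^u\in Y_j$ with $z^u_0=u$. Every $x\in Y_j$ satisfies $d(x,z^{x_0})\le\lambda_j/\kappa_j$. Hence
\[
|D(x,y)-D(z^{x_0},z^{y_0})|<2\eta_j\qquad\text{for all }x,y\in Y_j.
\]
Let $I_j$ be the set of $\eps\in(\eps_j/2,\eps_j)$ that differ by more than $2\eta_j$ from all the numbers $D(z^u,z^{u'})$. It is open, and it is nonempty because $4\eta_j|A_{n_j}|^2<\eps_j/2$.

Fix $\eps\in I_j$, and let $u\sim u'$ mean that $D(z^u,z^{u'})<\eps$. By~\eqref{eqn:compare} and the choice of $n_j$, this relation is admissible. For $x,y\in Y_j$ we have $D(x,y)<\eps$ exactly when $x_0\sim y_0$. So $sp(Y_j,\eps,D_T)=sp_T(\sim)$ for all $T$.

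By~\eqref{eqn:compare}, the invariant sets $Y_1,\dots,Y_j,Z_j$ are at mutual $D$-distances greater than $\eps$, and $Z_j$ has $D$-diameter less than $\eps$. Therefore
\[
sp(X,\eps,D_T)=1+sp_T(\sim)+\sum_{i<j}sp(Y_i,\eps,D_T).
\]
The last sum has upper growth rate at most $\max_{i<j}h(Y_i)$, which is less than the lower growth rate of $sp_T(\sim)$. By Proposition~\ref{prop:words}, the sequence $T^{-1}\ln sp(X,\eps,D_T)$ does not converge. The union of the sets $I_j$ over large odd $j$, respectively large even $j$, is the required open set. $\Box$

\begin{remark}\label{rem:subshift}
Take a single subshift from Proposition~\ref{prop:words} with $n=2$, and give it the metric~\eqref{eqn:d} with $\lambda=1$ and $\kappa=2$. The maximum in~\eqref{eqn:d} is attained at the first place where $x$ and $y$ differ, so this metric has the form considered in Question~2 of~\cite{JX}. The corresponding limit in~\eqref{eqn:limits} fails to exist for all $\eps\in(1/2,1]$. It still fails at $\eps=3/4$ for every equivalent metric $D$ with $|D-d|<1/4$. Thus the metrics for which the limits exist at all resolutions need not be dense in the uniform topology.
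\end{remark}

\section*{Appendix: Index of properties and notation}

\begin{center}
\begin{tabular}{|l|l|}
\hline
entourage, $S$-small, $\cB(S)$, $S^{(T)}$, $b(S)$, $c(S)$ & Section~\ref{sec:warm}\\ \hline
balanced & Definition~\ref{def:balanced}\\ \hline
$a$-thin, $m(S)$, typical, $\Typ_T$ & Subsection~\ref{subsec:thin}\\ \hline
$\cZ(\ell,L,M)$, (R1)--(R3) & Subsection~\ref{subsec:switch}\\ \hline
(A1), (A2), $\theta$-linked & Subsection~\ref{subsec:S}\\ \hline
$E\prec R$, witness & Subsection~\ref{subsec:interpolate}\\ \hline
(f1), (f2) & Proposition~\ref{prop:f}\\ \hline
(D1)--(D3) & Subsection~\ref{subsec:D}\\ \hline
admissible, critical, close, layout & Subsection~\ref{subsec:words}\\ \hline
\end{tabular}
\end{center}

\end{document}
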